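\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Almost-SKT Geometry and Cartan's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fino and Saavedra proved that a non-integrable almost-SKT six-manifold has
Nijenhuis tensor of constant nonzero norm and vanishing Bismut Ricci form.
We obtain this theorem by differentiating a single two-form with Cartan's
formula. The computation shows, in every dimension, that the Nijenhuis tensor
is parallel. This fact is known in the physics literature, where it is derived
from a curvature identity. Our proof needs neither that identity nor the
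torsion forms of an $SU(3)$-structure.

We then deduce the finite dimensionality and global rigidity theorems of Fino
and Saavedra without elliptic theory or the maximum principle. Both hold on
non-compact manifolds, and their algebraic hypotheses are needed at one point
only.
\end{abstract}
\maketitle

\section{Introduction}

Consider a connected manifold $M^{2n}$ with an almost complex structure $J$
and a compatible Riemannian metric $g$. We write
\[
\omega(X,Y)=g(X,JY),\qquad \widetilde N(X,Y,Z)=g(N(X,Y),Z),
\]
where $N(X,Y)=[JX,JY]-[X,Y]-J[JX,Y]-J[X,JY]$. A \emph{characteristic}, or
\emph{Bismut}, connection is a connection $\nabla$ with $\nabla g=0$ and
$\nabla J=0$ whose torsion $T(X,Y)=\nabla_XY-\nabla_YX-[X,Y]$ defines a
three-form $T(X,Y,Z)=g(T(X,Y),Z)$. By \cite[Theorem~10.1]{FI}, there is one if
and only if $\widetilde N$ is a three-form. It is then unique, and
\begin{equation}\label{eq:FI}
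T=d^c\omega+\widetilde N,\qquad d^c\omega:=-d\omega(J\cdot,J\cdot,J\cdot).
\end{equation}
The structure is \emph{almost-SKT} if, in addition, $dT=0$. The Bismut Ricci
form is $\rho^B(X,Y)=\frac12\sum_a g(R(X,Y)e_a,Je_a)$, where $R$ is the
curvature of $\nabla$ and $\{e_a\}$ is an orthonormal frame.

Our first aim is a short proof of the six-dimensional dichotomy of Fino and
Saavedra \cite[Theorem~3.16]{FS}. It says that on an almost-SKT six-manifold,
compact or not, either $J$ is integrable, or $|\widetilde N|$ is a positive
constant, $\rho^B=0$ and the canonical bundle is trivial
(Theorem~\ref{thm:dichotomy}). The idea is to treat a covariant derivative as a
Lie derivative. A tangent vector at $p$ extends to a vector field $V$ for which
$\nabla_V=\mathcal L_V$ at $p$. The three-form $T+i\,d\omega$ is closed, and
Cartan's formula gives
\[
\mathcal L_V(T+i\,d\omega)=d\gamma,\qquad
\gamma=\iota_VT+dV^\flat+i\,\mathcal L_V\omega .
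\]
The form $\gamma$ vanishes at $p$ and has no $(2,0)$-part anywhere, so
$d\gamma$ has no $(3,0)$-part at $p$. Hence the $(3,0)$-part of
$T+i\,d\omega$, which is $-\frac12\widetilde N^{3,0}$, is parallel
(Proposition~\ref{prop:parallel}). In dimension six it is a parallel section
of the canonical bundle, and the dichotomy follows.

Our second aim is to remove the analysis from the deformation results of
\cite{FS}. With $J$ fixed and $M$ compact, it is shown there that the
almost-SKT deformations form a finite-dimensional space under an
overdetermined ellipticity condition (OE), and that the almost-SKT metric is
unique up to scale under Nijenhuis rigidity. The proofs use a fourth-order
elliptic operator and the strong maximum principle, respectively. We observe
that under either hypothesis $N$ itself defines a Riemannian metric, for which
every deformation has constant length. A deformation is therefore determined
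by its value at one point, and both results follow without compactness
(Theorem~\ref{thm:evaluation}). From this we recover the existence theory of
the constrained Bismut--Ricci flow, its homothetic solutions, and its
stationarity in dimension six (Corollaries~\ref{cor:flow} and~\ref{cor:six}).

The proof of the dichotomy in \cite{FS} introduces an $SU(3)$-structure where
$N\neq0$, applies four results of Fino and Fowdar \cite{FF} on its torsion
forms, and ends with a connectedness argument. The closest earlier work,
however, concerns supersymmetric sigma models, and the statement $\nabla N=0$
is not ours. It is due to Delius, Ro\v{c}ek, Sevrin and van Nieuwenhuizen
\cite{DRSV}. Howe, Papadopoulos and Stojevic \cite[Section~4.1]{HPS} noted the
resulting reduction to $SU(3)$ in dimension six, which is the substance of the
dichotomy. Theirs is the shortest earlier argument we know. It evaluates on
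vectors $X,Y,Z$ of type $(1,0)$ the identity
\begin{equation}\label{eq:Bianchi}
(\nabla_VT)(X,Y,Z)=\sum_{\mathrm{cyc}\,X,Y,Z}g(R(V,X)Y,Z),
\end{equation}
which holds when $dT=0$. The work then lies in \eqref{eq:Bianchi}. As recalled
in \cite[Section~2.1]{IS}, it is obtained by expressing $dT$ through
$\nabla T$, inserting the result in the first Bianchi identity with torsion,
and using a further curvature identity from \cite{FI} to eliminate a four-form
quadratic in $T$. Our argument bypasses all three steps. It involves no
Bianchi identity, no Levi--Civita connection and no term quadratic in the
torsion. For structures assumed to be almost Calabi--Yau with torsion,
$\nabla N=0$ is also proved in \cite{IS} for compact six-manifolds and in
\cite{Iv} for eight-manifolds with closed torsion.

The tools we use are classical. The tensor $\nabla_V-\mathcal L_V$ goes back to
Kostant \cite{Ko}. The combination $\iota_VT+dV^\flat$ was suggested by
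Hitchin's description of connections with skew torsion through the Courant
bracket \cite{Hi}, applied to almost Hermitian structures in \cite{Ca}.
Recovering metric data from $N$ is, in dimension six, an idea of Bryant
\cite{Br} and Verbitsky \cite{Ve}.

Section~\ref{sec:dichotomy} contains the whole proof of the dichotomy.
Section~\ref{sec:rigidity} treats rigidity and the constrained flow, and
Section~\ref{sec:questions} records two questions. No result of \cite{FS} or
\cite{FF} is used. We do not revisit the algebraic classification of rigid
three-forms, the examples, or the results on generalized Ricci flow
in~\cite{FS}.

\section{Cartan's formula and the six-dimensional dichotomy}
\label{sec:dichotomy}

In this section $(M^{2n},J,g)$ has a characteristic connection $\nabla$, of
which we use only the defining properties. Tensors are extended complex
linearly, and $\Psi:=T^{3,0}$.

\subsection{The components of type $(3,0)$}

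Let $X,Y,Z$ be vector fields of type $(1,0)$, so that $JX=iX$ and likewise for
$Y$ and $Z$. Then
\begin{equation}\label{eq:isotropic}
g(X,Y)=\omega(X,Y)=0,\qquad \omega(\cdot,Z)=i\,g(\cdot,Z).
\end{equation}
As $\nabla$ preserves types, we get $T(X,Y,Z)=-g([X,Y],Z)$, and hence
\[
d\omega(X,Y,Z)=-\sum_{\mathrm{cyc}}\omega([X,Y],Z)=3i\,T(X,Y,Z).
\]
The definition of $N$ gives $N(X,\overline Y)=0$ and $N(X,Y)=-4[X,Y]^{0,1}$.
So $\widetilde N$ has type $(3,0)+(0,3)$, and $\widetilde N(X,Y,Z)=4T(X,Y,Z)$.
We have shown that
\begin{equation}\label{eq:types}
(T+i\,d\omega)^{3,0}=-2\Psi,\qquad \widetilde N=4(\Psi+\overline\Psi).
\end{equation}

\subsection{Parallelism of the Nijenhuis tensor}

\begin{prop}\label{prop:parallel}
If $dT=0$, then $\nabla\Psi=0$, and hence $\nabla N=0$.
\end{prop}

\begin{proof}
Fix $p\in M$ and $v\in T_pM$. A vector field $V$ defines an endomorphism
\[
AX:=\nabla_VX-[V,X]=\nabla_XV+T(V,X)
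\]
of $TM$. We may prescribe $V$ and $\nabla V$ at $p$ freely, so we choose $V$
with $V_p=v$ and $A_p=0$. Then $\nabla_V$ and $\mathcal L_V$ agree at $p$ on
vector fields, and therefore on forms.

Put $V^\flat=g(V,\cdot)$. Since $g$ and $\omega$ are parallel and $T$ is
alternating, for all $X,Y$ we have
\begin{align*}
(\iota_VT+dV^\flat)(X,Y)&=g(\nabla_XV,Y)-g(\nabla_YV,X)+2T(V,X,Y)\\
&=g(AX,Y)-g(AY,X),\\
(\mathcal L_V\omega)(X,Y)&=\omega(AX,Y)-\omega(AY,X).
\end{align*}
Thus the two-form $\gamma:=\iota_VT+dV^\flat+i\,\mathcal L_V\omega$ is given by
\[
\gamma(X,Y)=(g+i\omega)(AX,Y)-(g+i\omega)(AY,X).
\]
It vanishes at $p$ because $A_p=0$. By \eqref{eq:isotropic}, it also vanishes
identically on pairs of fields of type $(1,0)$. For $X,Y,Z$ of type $(1,0)$,
every term of
\[
d\gamma(X,Y,Z)=\sum_{\mathrm{cyc}}\bigl(X\,\gamma(Y,Z)-\gamma([X,Y],Z)\bigr)
\]
is therefore zero at $p$. On the other hand, $dT=0$ and Cartan's formula give
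$d\gamma=\mathcal L_V(T+i\,d\omega)$. Since $\nabla$ preserves types,
\eqref{eq:types} yields
\[
0=(d\gamma)^{3,0}_p=\bigl(\nabla_v(T+i\,d\omega)\bigr)^{3,0}=-2\nabla_v\Psi .
\qedhere
\]
\end{proof}

\subsection{The six-dimensional case}

\begin{thm}[The dichotomy of Fino and Saavedra]\label{thm:dichotomy}
A connected almost-SKT manifold $(M^6,J,g)$ satisfies exactly one of the
following:
\begin{enumerate}
\item $\widetilde N\equiv0$, so that $J$ is integrable;
\item $|\widetilde N|$ is a positive constant, $\rho^B=0$, and the canonical
bundle $\Lambda^{3,0}T^*M$ is trivial.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:parallel}, $|\widetilde N|$ is constant. If it is
zero, we are in case~(1). Otherwise $\Psi$ is a nowhere vanishing parallel
section of the line bundle $\Lambda^{3,0}T^*M$, which is thus trivial and flat.
The curvature of this bundle is
$-\operatorname{tr}\bigl(R(\cdot,\cdot)|_{T^{1,0}M}\bigr)=-i\rho^B$, so
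$\rho^B=0$.
\end{proof}

\begin{remark}
Without the assumption $dT=0$, Cartan's formula reads
$d\gamma=\mathcal L_V(T+i\,d\omega)-\iota_VdT$, and the same proof gives
\[
2\nabla_v\Psi=-(\iota_vdT)^{3,0}.
\]
Hence $N$ is parallel exactly when $dT$ has type $(2,2)$, and
Theorem~\ref{thm:dichotomy} holds under this weaker hypothesis.
\end{remark}

\section{Rigidity and the constrained Bismut--Ricci flow}\label{sec:rigidity}

We now fix $J$ and an almost-SKT metric $g_0$ on $M^{2n}$, $n\ge2$, with
fundamental form $\omega_0$, and apply Proposition~\ref{prop:parallel} to all
nearby almost-SKT metrics at once.

\subsection{The admissible space}

For a $J$-invariant symmetric two-tensor $h$, put $\omega_h=h(\cdot,J\cdot)$
and $\widetilde N_h=h(N(\cdot,\cdot),\cdot)$. We identify $h$ with the real
$(1,1)$-form $\omega_h$. Let $\mathcal E_x$ be the space of such tensors at $x$
for which $\widetilde N_h$ is alternating. The \emph{admissible space} is the
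vector space
\[
\mathscr V_J=\bigl\{h\text{ smooth}:\ h_x\in\mathcal E_x\text{ for all }x,
\quad d(d^c\omega_h+\widetilde N_h)=0\bigr\}.
\]
By \eqref{eq:FI}, its positive definite elements are exactly the almost-SKT
metrics compatible with $J$.

\begin{definition}
At a point $x\in M$, we say that
\begin{enumerate}
\item \emph{(OE) holds} if $\xi\wedge J^*\xi\wedge\omega_h\neq0$ for all
nonzero $\xi\in T_x^*M$ and all nonzero $h\in\mathcal E_x$;
\item the structure is \emph{Nijenhuis-rigid} if
$\mathcal E_x=\mathbb R\,g_{0,x}$;
\item $N$ is \emph{nondegenerate} if $N_v:=N(v,\cdot)\neq0$ for all nonzero
$v\in T_xM$.
\end{enumerate}
\end{definition}

Conditions (1) and (2), imposed at every point, are the hypotheses of
\cite{FS}. Each implies (3), by the argument of \cite[Proposition~3.8]{FS},
which we recall. Suppose that $N_v=0$ with $v\neq0$, and put
$\xi=g_0(v,\cdot)$. Then $N_{Jv}=-JN_v=0$. As $\widetilde N_{g_0}$ is
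alternating, $\xi$ and $J^*\xi$ annihilate the image of $N$. So the rank-two
tensor $h=\xi\otimes\xi+J^*\xi\otimes J^*\xi$ lies in $\mathcal E_x$. It has
$\omega_h=\xi\wedge J^*\xi$, and it violates both (1) and (2).

\begin{thm}[Finite dimensionality and global rigidity]\label{thm:evaluation}
Let $M$ be connected, not necessarily compact. If $N$ is nondegenerate at one
point $x$, then the evaluation map $\mathscr V_J\to\mathcal E_x$ is injective.
In particular:
\begin{enumerate}
\item if \emph{(OE)} holds at $x$, then
$\dim\mathscr V_J\le\dim\mathcal E_x<\infty$;
\item if the structure is Nijenhuis-rigid at $x$, then
$\mathscr V_J=\mathbb R\,g_0$, and the almost-SKT metrics compatible with $J$
are the positive constant multiples of $g_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the Killing form of $N$,
\begin{equation}\label{eq:Killing}
K(X,Y):=-\operatorname{tr}(N_XN_Y).
\end{equation}
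It depends on $J$ alone. By Proposition~\ref{prop:parallel}, it is parallel for
the characteristic connection of every almost-SKT metric, even one defined only
on an open set. Each $N_X$ is $g_0$-skew, so $K(X,X)=|N_X|^2_{g_0}$. Hence $K$
is positive definite at $x$ and, being parallel, everywhere.

Let $h\in\mathscr V_J$, and let $U$ be a relatively compact connected open set.
For all small $\varepsilon$, the tensor $g_0+\varepsilon h$ is an almost-SKT
metric on $U$. Its characteristic connection preserves both
$g_0+\varepsilon h$ and $K$, so the function $|g_0+\varepsilon h|_K^2$ is
constant on $U$. The same is then true of the coefficient of $\varepsilon^2$,
which is $|h|_K^2$. Thus $|h|_K$ is constant on $M$, and $h_x=0$ forces $h=0$.
\end{proof}

This recovers the finite dimensionality in \cite[Proposition~2.3]{FS} and the
rigidity in \cite[Theorem~3.4]{FS}. No constant-rank assumption on the spaces
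$\mathcal E_x$ is needed.

\subsection{The flow}

When $M$ is compact and $\mathscr V_J$ is finite dimensional, let $\mathbb P_J$
be the $L^2(g_0)$-orthogonal projection from real $(1,1)$-forms to
$\mathscr V_J$, and let $\mathcal U\subset\mathscr V_J$ be the open cone of
positive forms. For a smooth map
$\mathcal F:\mathcal U\to\Omega^{1,1}(M,\mathbb R)$, consider
\begin{equation}\label{eq:flow}
\partial_t\omega=\mathbb P_J\mathcal F(\omega),\qquad\omega(0)=\omega_0 .
\end{equation}
The choice $\mathcal F(\omega)=-(\rho^B_\omega)^{1,1}$ gives the
\emph{constrained Bismut--Ricci flow} of \cite{FS}. The next statement collects
\cite[Corollary~2.5, Propositions~2.6 and~2.8]{FS} and the explicit solution of
\cite[Theorem~3.5]{FS}. Given Theorem~\ref{thm:evaluation}, the deduction is
the same as there.

\begin{cor}\label{cor:flow}
Let $M$ be compact, and let $N$ be nondegenerate at one point.
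\begin{enumerate}
\item Equation \eqref{eq:flow} has a unique maximal solution, defined on an
open interval containing $0$, and it consists of almost-SKT forms. If its
forward existence time is finite, then it leaves every compact subset of
$\mathcal U$. In particular, it extends past any finite time up to which
$c\,g_0\le g(t)\le C\,g_0$ for constants $c,C>0$.
\item If the structure is Nijenhuis-rigid at one point, then the constrained
Bismut--Ricci flow is
\[
\omega(t)=(1+\mu_0t)\,\omega_0,\qquad
\mu_0=-\frac{\langle(\rho^B_{\omega_0})^{1,1},\omega_0\rangle_{L^2(g_0)}}
{\|\omega_0\|^2_{L^2(g_0)}},
\]
on the maximal interval $\{t:1+\mu_0t>0\}$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:evaluation}, \eqref{eq:flow} is a smooth ordinary
differential equation on the open subset $\mathcal U$ of a finite-dimensional
space. The two-sided bound defines a closed bounded subset of $\mathscr V_J$
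contained in $\mathcal U$. This gives (1).

In case (2) we have $\mathscr V_J=\mathbb R\,\omega_0$. The characteristic
connection of $g_0$ is also that of $\lambda g_0$ for every constant
$\lambda>0$, so $\rho^B_{\lambda\omega_0}=\rho^B_{\omega_0}$. For
$\omega=\lambda(t)\omega_0$, the flow therefore reads $\dot\lambda=\mu_0$.
\end{proof}

Finally, we recover \cite[Corollary~3.17]{FS}, whose uniqueness assertion no
longer requires compactness.

\begin{cor}\label{cor:six}
If $n=3$ and $J$ is not integrable, then the structure is Nijenhuis-rigid at
every point and $\mathscr V_J=\mathbb R\,g_0$. If $M$ is also compact, then the
constrained Bismut--Ricci flow is $\omega(t)=\omega_0$ for all
$t\in\mathbb R$.
\end{cor}

\begin{proof}
Fix $x\in M$. By Theorem~\ref{thm:dichotomy}, $N\neq0$ at $x$. For any positive
definite $g\in\mathcal E_x$, the form $\widetilde N_g$ has type $(3,0)+(0,3)$.
The special unitary group of $(T_xM,J,g)$ therefore preserves $N$, and with it
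the nonzero form $K$ of \eqref{eq:Killing}. This group is transitive on the
unit sphere, so $g$ is a multiple of $K$ at $x$. The positive definite elements
form a nonempty open subset of $\mathcal E_x$, and hence
$\mathcal E_x=\mathbb R\,g_{0,x}$. Now apply Theorem~\ref{thm:evaluation} and
Corollary~\ref{cor:flow}, where $\mu_0=0$ because $\rho^B_{\omega_0}=0$.
\end{proof}

\section{Further questions}\label{sec:questions}

\begin{enumerate}
\item \emph{Non-stationary solutions.} Fino and Saavedra ask for a compact
example satisfying (OE) on which the constrained flow moves
\cite[Section~7]{FS}. Since the curvature annihilates the parallel form $\Psi$,
we have $\rho^B=0$ whenever the stabilizer of $\Psi_x$ in $\mathfrak u(n)$ lies
in $\mathfrak{su}(n)$. Which of the remaining nondegenerate three-forms occur
on compact almost-SKT manifolds?

\item \emph{Other structure groups.} In \cite{HPS}, identity
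\eqref{eq:Bianchi} produces a parallel Nijenhuis form from each pair of special
holonomy forms. Can the parallelism of all these forms be read off from
Cartan's formula?
\end{enumerate}

\end{document}
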